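\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Res}{Res}
\newcommand{\bw}{\bar w}
\newcommand{\bY}{\bar Y}

\begin{document}
\baselineskip=15pt
\title[Segre integrals via the nested Hilbert scheme]{Higher rank Segre integrals via the nested Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marian, Oprea and Pandharipande evaluated the top Segre classes of tautological bundles of every rank over the Hilbert schemes of points of $K$-trivial surfaces, using stable bundles on $K3$ surfaces. We give a short proof of their formula. The only geometric input is the nested Hilbert scheme, whose two projections yield a functional equation that can be solved by hand. The same equation gives their rank $2$ formula for all surfaces.
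\end{abstract}
\maketitle

\section{Introduction}

\subsection{Segre integrals}
Let $S^{[n]}$ be the Hilbert scheme of $n$ points on a nonsingular complex projective surface $S$. A vector bundle $V\to S$ determines a bundle $V^{[n]}\to S^{[n]}$ with fibers $H^0(V\otimes\mathcal O_\zeta)$, and by additivity each $\alpha\in K(S)$ determines a class $\alpha^{[n]}\in K(S^{[n]})$. Ellingsrud, G\"ottsche and Lehn \cite{EGL} showed that
\begin{align}
\mathsf S_\alpha(z)&=\sum_{n=0}^\infty z^n\int_{S^{[n]}}s(\alpha^{[n]})\label{fact}\\
&=A_0(z)^{c_2(\alpha)}\cdot A_1(z)^{c_1(\alpha)^2}\cdot A_2(z)^{\chi(\mathcal O_S)}\cdot A_3(z)^{c_1(\alpha)\cdot K_S}\cdot A_4(z)^{K_S^2}\nonumber
\end{align}
for unique series $A_i\in1+z\mathbb Q[[z]]$ depending only on the rank of $\alpha$. For line bundles, the answer was predicted by Lehn \cite{L} and established in \cite{MOP1,V,MOP2}.

\subsection{The series $A_0,A_1,A_2$}
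When $K_S$ is numerically trivial, only three factors survive. They were conjectured in \cite{MOP2}, following calculations of Johnson \cite{J}, and determined by Marian, Oprea and Pandharipande in \cite[Theorem 1]{MOP3}. Our main purpose is to give an elementary proof of their result.

\begin{theorem}\label{t1}
Let $S$ be $K$-trivial, and let $\alpha\in K(S)$ have any rank $s\in\mathbb Z$. Put $r=s+1$ and $z=t(1+rt)^r$. Then
$$\mathsf S_\alpha(z)=A_0(z)^{c_2(\alpha)}\cdot A_1(z)^{c_1(\alpha)^2}\cdot A_2(z)^{\chi(\mathcal O_S)},$$
with
\begin{align*}
A_0(z)&=(1+rt)^{-r}\cdot(1+(1+r)t)^{r-1},\\
A_1(z)&=(1+rt)^{\frac{r-1}2}\cdot(1+(1+r)t)^{-\frac r2+1},\\
A_2(z)&=(1+rt)^{\frac{r^2-1}2}\cdot(1+(1+r)t)^{-\frac{r^2}2+r}\cdot(1+r(1+r)t)^{-\frac12}.
\end{align*}
\end{theorem}

\begin{remark}
The proof in \cite{MOP3} starts from results of Mukai and Yoshioka on moduli of sheaves on $K3$ surfaces, which supply stable bundles with spherical and isotropic Mukai vectors. A Reider type argument gives the vanishing of certain Segre integrals, and the formula follows by interpolation and an evaluation over $S^{[2]}$. G\"ottsche and Mellit \cite{GM} found a second proof, as part of a $K$-theoretic refinement. They use torus localization, identities for Macdonald polynomials, and an integrality theorem of Mellit. None of these tools is needed below. The factorization \eqref{fact} is also proved along the way.
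\end{remark}

\subsection{The series $A_3,A_4$}
Our method is not limited to $K$-trivial surfaces. Proposition \ref{p2} gives the last two series in every rank. From it we recover \cite[Theorem 2]{MOP3}, originally obtained from excess intersections over blowups of $K3$ surfaces.

\begin{theorem}\label{t2}
Let $\alpha$ have rank $2$, put $z=t(1+3t)^3$, and define $\mathsf y\in t\mathbb Q[[t]]$ by
$$\frac{\mathsf y(1+\mathsf y)^2}{(1-\mathsf y)(1-\mathsf y^3)}=\frac t{1+3t}.$$
Then
$$A_3(z)=\frac1{1+3t}\left(\frac{\mathsf y}t\right)^{-\frac12},\qquad
A_4(z)=(1+3t)\left(\frac{\mathsf y}t\right)^3\frac{(1+\mathsf y)^2}{1-\mathsf y}\left(\frac{d\mathsf y}{dt}\right)^{-1}.$$
\end{theorem}

\begin{remark}
In arbitrary rank, $A_3$ was computed in \cite{GM}. A product formula for $A_4$ was conjectured there and recently proved by Li, Liu and Shi \cite{LLS} by wall-crossing on a blowup.
\end{remark}

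\subsection{Strategy of proofs}
The nested Hilbert scheme $S^{[n,n+1]}$ maps to both $S^{[n]}\times S$ and $S^{[n+1]}\times S$. Comparing the two push-forwards gives an equation for the average $P(x)$ of the Chern polynomial of the universal ideal sheaf, a series with coefficients in $H^\star(S)$. The component $Y$ of $P$ in $H^0(S)$ is characterized by the condition that
\begin{equation}\label{intro}
Y-\frac{z}{(1+x)^s\,Y}\quad\text{contains no negative powers of }x.
\end{equation}
The solution is explicit. Its value at $x=-1$ gives $A_0$, and rescaling $x$ gives $A_1$. The term of $P$ proportional to $c_2(S)$ satisfies a linear equation, and one residue calculation then gives $A_2$. This proves Theorem \ref{t1} in Sections \ref{nested} and \ref{ktriv}. The terms involving $K_S$ are needed only for Theorem \ref{t2}, and are treated in Section \ref{arb}.

The closest earlier work is \cite{LLS}. Condition \eqref{intro} appears there as equation (5.2), derived from the same two projections over a fixed point of $S$. The solution in Lemma \ref{sol} and its value at $x=-1$ are also found there, in other variables \cite[Proposition 5.6 and the lines following it]{LLS}. What we add is the equation with the point varying over $S$, from which all five series can be read off.

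Equations of this type originate in Nekrasov's $qq$-characters for $\mathbb C^2$ \cite{N}. The induction in Proposition \ref{p1} is an explicit form of the one in \cite{EGL}. The order by order solution is modeled on the treatment of loop equations for matrix integrals \cite{ACKM,CE}.

\section{The nested Hilbert scheme}\label{nested}

\subsection{Conventions}
We write $K=K_S$, $e=c_2(S)$ and $\theta=z\frac{\partial}{\partial z}$. We use even cohomology $H^{2\star}$ with coefficients in any commutative $\mathbb Q$-algebra, and omit pullbacks from the notation.

We calculate with power series in $z$ whose coefficients are Laurent series in $x$. Primes denote $\partial/\partial x$. For such a series $h$, let $[h]_-$ be the part with negative powers of $x$, and let $\Res h$ be the coefficient of $x^{-1}$. We call $h$ \emph{regular} if $[h]_-=0$, and write $h_1\sim h_2$ if $h_1-h_2$ is regular. This relation is preserved by differentiation and by multiplication by regular series. Finally, $h=O(x^k)$ means that only powers $x^j$ with $j\le k$ occur in $h$.

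\subsection{Two push-forwards}
The pairs $\zeta\subset\zeta'$ of subschemes of lengths $n$ and $n+1$ form a nonsingular variety $S^{[n,n+1]}$ of dimension $2n+2$. Recording the point where they differ gives maps
$$S^{[n]}\times S\xleftarrow{\ \phi\ }S^{[n,n+1]}\xrightarrow{\ \psi\ }S^{[n+1]}\times S.$$
Let $\mathcal L$ be the line bundle with fibers $I_\zeta/I_{\zeta'}$, and put $\ell=c_1(\mathcal L)$. Let $\mathcal I_n$ be the universal ideal sheaf and $\Delta\subset S\times S$ the diagonal. In the $K$-theory of $S^{[n,n+1]}$ and of $S^{[n,n+1]}\times S$ respectively, we have \cite[Sections 1 and 2]{EGL}
\begin{equation}\label{rec}
\alpha^{[n+1]}=\alpha^{[n]}+\mathcal L\otimes\alpha,\qquad
\mathcal I_{n+1}=\mathcal I_n-\mathcal L\otimes\mathcal O_\Delta.
\end{equation}

For a class $E$ of rank $k$, set
$$C_E(x)=\sum_i(-1)^ic_i(E)\,x^{k-i},\qquad C_n=C_{\mathcal I_n}.$$
The following formulas are standard, see \cite[Lemma 1.1]{EGL} and \cite[Section 6]{MN}.

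\begin{lemma}\label{push}
For every power series $h$,
$$\phi_\star h(\ell)=\Res\frac{h(x)}{C_n(x)},\qquad\psi_\star h(\ell)=\Res h(x)\,C_{n+1}(x+K).$$
\end{lemma}

\begin{proof}
If $E$ is a bundle of rank $k$, and $\lambda$ is the class of the universal quotient on the space of rank $1$ quotients of $E$, then $h(\lambda)$ pushes forward to $\Res h/C_E$. For the universal subbundle on the space of lines in $E$, the same holds with the sign $(-1)^{k-1}$.

Resolve the universal ideal sheaf as $0\to\mathcal W\to\mathcal V\to\mathcal I\to0$, with bundles of ranks $k$ and $k+1$. We use the two usual descriptions of $S^{[n,n+1]}$ \cite[Propositions 6.5 and 6.6]{MN}. Over $S^{[n]}\times S$, it is the zero locus of $\mathcal W\to\mathcal L$ in the space of quotients $\mathcal V\to\mathcal L$. Over $S^{[n+1]}\times S$, it is the zero locus of $\mathcal L\otimes K\to\mathcal V$ in the space of lines $\mathcal L\otimes K\subset\mathcal W$. Both loci have the expected dimension, so their classes are $C_{\mathcal W}(\ell)$ and $(-1)^{k+1}C_{\mathcal V}(\ell+K)$. Since $C_{\mathcal I}=C_{\mathcal V}/C_{\mathcal W}$, the formulas follow.
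\end{proof}

\subsection{The functional equation}

\begin{definition}
Let $B$ be a nonsingular projective variety. A sequence of classes $\Phi_n\in H^{2\star}(B\times S^{[n]})$ is \emph{multiplicative}, with \emph{symbol} $f\in H^{2\star}(B\times S)[[\xi]]$, if $\Phi_0=1$ and
$$\Phi_{n+1}=\Phi_n\cdot f(\ell)\quad\text{on }B\times S^{[n,n+1]}.$$
\end{definition}

Products of multiplicative sequences are multiplicative. By \eqref{rec}, we have three examples, the first two with $B$ a point.
\begin{itemize}
\item[(a)] The Segre classes $s(\alpha^{[n]})$, inverse to the total Chern classes, have symbol
$$f_\alpha=(1+\xi)^{-s}\left(1+\frac{c_1(\alpha)}{1+\xi}+\frac{c_2(\alpha)}{(1+\xi)^2}\right)^{-1}.$$
\item[(b)] Any $f\in\mathbb Q[[\xi]]$ is the symbol of $\prod_if(\xi_i)$, where the $\xi_i$ are the Chern roots of $\mathcal O^{[n]}$.
\item[(c)] With $B=S$ and $x^{-1}$ adjoined to the coefficients, $(C_n(x)/x)^{\pm1}$ has symbol
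$$(1+\Delta g)^{\pm1},\qquad g=\frac1{(x-\xi)(x-\xi-K)}.$$
\end{itemize}
In (c) we used $C_{-\mathcal O_\Delta}(x)=1+\Delta/(x(x-K))$. For the zero locus of a regular section of a rank $2$ bundle, the corresponding formula follows from the Koszul complex. It therefore holds for $\Delta$ by Riemann--Roch without denominators \cite[Theorem 15.3]{F}.

To a multiplicative sequence we attach
$$Z=\sum_nz^n\int_{S^{[n]}}\Phi_n,\qquad P^\pm(x)=\frac1Z\sum_nz^n\int_{S^{[n]}}\Phi_n\,C_n(x)^{\pm1},$$
with coefficients in the cohomology of $B$ and of $B\times S$. Push the identities $\ell^j\Phi_{n+1}=\ell^jf(\ell)\Phi_n$, for $j\ge0$, forward to $B\times S$. Using $\psi$ on the left and $\phi$ on the right, Lemma \ref{push} yields
\begin{equation}\label{loop0}
P^+(x+K)\sim zf(x)P^-(x).
\end{equation}
As $S^{[n,n+1]}\to S^{[n+1]}$ has degree $n+1$, the case $j=0$ also gives
\begin{equation}\label{dZ}
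\theta\log Z=\int_S\Res zf(x)P^-(x).
\end{equation}

We now express $Z$ and $P^\pm$ through one universal series. Let
$$\Lambda=\mathbb Q[K,e]/(K^3,Ke,e^2),$$
and let $f=\sum f_j\xi^j$ have indeterminate coefficients. For a power series $h(\xi)$, let $D_h$ be the derivation in the variables $f_j$ defined by $D_hf=hf$. Given $F\in z\Lambda[f_0,f_1,\ldots][[z]]$, set
\begin{equation}\label{PG}
G=D_g^2F,\qquad P=x\exp\Big(D_gF+\frac e2\big(G-D_{g^2}F\big)\Big).
\end{equation}
Since $g\in x^{-2}\Lambda[x^{-1}][[\xi]]$, we have $\log(P/x)=O(x^{-2})$.

\begin{proposition}\label{p1}
There is a series $F$ with the following properties.
\begin{itemize}
\item[(i)] For every $S$ and every multiplicative sequence with symbol $f$,
$$Z=\exp\int_SF(f).$$
\item[(ii)] We have $\theta F=\Res P$ and
\begin{equation}\label{loop}
P(x+K)\sim zf(x)\,\frac{1+eG(x)}{P(x)}.
\end{equation}
\end{itemize}
\end{proposition}

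\begin{proof}
Define $F$ recursively in powers of $z$ by
$$\theta F=\Res zf(x)(1+eG)/P.$$
Statement (i) is trivial modulo $z$. Assume that it holds modulo $z^N$ for all multiplicative sequences. Applying it to $\Phi_n$ and to $\Phi_n\cdot(C_n/x)^{\pm1}$, we find
$$P^\pm\equiv x^{\pm1}\exp\int_S\Big(F\big(f\cdot(1+\Delta g)^{\pm1}\big)-F(f)\Big)\mod z^N.$$
Since $\Delta^3=0$, we have $\log(1+\Delta g)=\Delta g-\frac12\Delta^2g^2$. By Taylor's formula, the integrand is
$$\pm\Delta\,D_gF+\frac{\Delta^2}2\big(D_g^2F\mp D_{g^2}F\big).$$
Integration over one factor of $S\times S$ replaces $\Delta$ by $1$ and $\Delta^2$ by $e$. Hence
\begin{equation}\label{Ppm}
P^+\equiv P,\qquad P^-\equiv(1+eG)/P\mod z^N.
\end{equation}
By \eqref{dZ} and the definition of $F$, statement (i) holds modulo $z^{N+1}$. This proves (i), and also \eqref{Ppm} to all orders.

Now \eqref{loop0} and example (b) show that \eqref{loop} holds in $H^{2\star}(S)$ for all $S$ and all rational values of the $f_j$. An element of $\Lambda$ which vanishes on $\mathbb P^2$ and on $\mathbb P^1\times\mathbb P^1$ is zero, so \eqref{loop} holds identically. Taking residues gives $\theta F=\Res P$.
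\end{proof}

Write $F=F_0+eF_1+KF_2+K^2F_3$. Substitute $f_\alpha$ in (i), and use Noether's formula $e=12\chi(\mathcal O_S)-K^2$. We obtain \eqref{fact}, where $\log A_1$ is the coefficient of $c_1(\alpha)^2$ in $F_0(f_\alpha)$, and
\begin{equation}\label{As}
\begin{aligned}
\log A_0&=-D_{(1+\xi)^{-2}}F_0,&\qquad\log A_2&=12F_1,\\
\log A_3&=-D_{(1+\xi)^{-1}}F_2,&\log A_4&=F_3-F_1.
\end{aligned}
\end{equation}
Here and below, unless another symbol is indicated, we set
$$f=(1+\xi)^{-s}$$
after all derivations $D_h$ have been applied. In particular, the coefficients of the $A_i$ are polynomials in $s$.

\section{$K$-trivial surfaces}\label{ktriv}

In this section we set $K=0$ and prove Theorem \ref{t1}. We abbreviate
$$a=1+rt,\qquad b=-at,\qquad c=1+r(r+1)t,$$
so that $z=ta^r$ and $\theta=\frac{at}c\frac\partial{\partial t}$.

\subsection{The leading term}
Let $Y=x\exp(D_gF_0)$ be the value of $P$ at $K=e=0$. For any symbol, Proposition \ref{p1} gives
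\begin{equation}\label{Yeq}
Y=x+z\,[f/Y]_-,\qquad\theta F_0=\Res Y.
\end{equation}
The first equation determines $Y$ recursively. To solve it, define $w,\bw\in\mathbb Q[x^{\pm1}][[t]]$ by
$$w+\bw=x-st,\qquad w\bw=b,\qquad w\equiv x\bmod t.$$
Then $\bw=b/x+O(x^{-2})$. A symmetric power series in $w,\bw$ is a power series in $x-st$ and $b$, and is therefore regular.

\begin{lemma}\label{sol}
We have $Y=w(1+\bw/a)^{-s}$ and $\theta F_0=t+\frac12r(r+1)t^2$.
\end{lemma}

\begin{proof}
Let $Y$ denote the proposed solution, and put $\bY=\bw(1+w/a)^{-s}$. Since $(1+w/a)(1+\bw/a)=(1+x)/a$, we have
$$Y\bY=-zf(x).$$
Thus $Y-zf/Y=Y+\bY$ is symmetric, hence regular. Moreover,
$$Y=w+st+\binom{s+1}2\frac{b\bw}{a^2}+O(x^{-2})=x+\frac{t+\frac12r(r+1)t^2}x+O(x^{-2}).$$
So $Y$ solves \eqref{Yeq} and has the stated residue.
\end{proof}

\subsection{The series $A_0$ and $A_1$}
At $x=-1$ we have $g=(1+\xi)^{-2}$, $w=-a$ and $\bw=t$. Therefore, by \eqref{As},
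$$A_0=\frac xY\bigg|_{x=-1}=a^{-r}(a+t)^{r-1}.$$

Next, substitute $c_1(\alpha)=sv$ and $c_2(\alpha)=\binom s2v^2$, where $v^3=0$. Then $f_\alpha=(\lambda+\xi)^{-s}$ with $\lambda=1+v$. For this symbol, the solution of \eqref{Yeq} is the rescaled series
$$\lambda\,Y(x/\lambda,\lambda^{-r-1}z).$$
Its residue is $\lambda^{\mathcal D}\,\theta F_0$, where $\mathcal D=2-(r+1)\theta$. Comparing coefficients of $v^2$, we find
$$\theta\log\Big(A_0^{\binom s2}A_1^{s^2}\Big)=\tfrac12(\mathcal D-1)\mathcal D\,\theta F_0.$$
By Lemma \ref{sol}, $\mathcal D\,\theta F_0=-st$, while $(\mathcal D-1)t=-rt/c=-\theta\log a$. For $s\ne0$ we conclude that
$$A_0^{s-1}A_1^{2s}=a\implies A_1=a^{\frac{r-1}2}(a+t)^{-\frac r2+1}.$$
The case $s=0$ follows by polynomiality in $s$.

\subsection{The linearized equation}
Set
$$R=w-\bw,\qquad T=Y+\bY,\qquad M=\frac{Y-\bY}{w-\bw},\qquad Q=\frac TM.$$
The series $T$ and $M$ are symmetric, and $M$ has constant term $1$. Thus $T$, $M^{\pm1}$ and $Q$ are regular. We have $R=x+O(1)$ and $R^2=(x-st)^2-4b$. All the linear equations we meet are solved by dividing by $M$: if $u=O(x^{-2})$ and $RMu\sim h$, then
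\begin{equation}\label{lin}
Ru=[h/M]_-,\qquad\Res Yu=\Res Ru=\Res h/M.
\end{equation}

\begin{lemma}\label{var}
For a power series $h$, we have $2R\,D_h\log Y=[Rh(x)]_-$. At $K=e=0$,
$$G=\frac{R''}{4R}=-\frac b{R^4}.$$
\end{lemma}

\begin{proof}
Let $u=D_h\log Y$. Applying $D_h$ to $Y\sim zf/Y$ gives $Yu\sim-\bY(h-u)$, so
$$RMu\sim-\bY h=\tfrac12(RM-T)h\sim\tfrac12RMh.$$
The first claim follows from \eqref{lin}. The series $G$ is obtained from $u$ by taking $h(\xi)=(x_1-\xi)^{-2}$ and then setting $x_1=x$. For every $k\ge-1$,
$$\big[x^{-k}(x_1-x)^{-2}\big]_-\Big|_{x_1=x}=\binom{k+1}2x^{-k-2}=\tfrac12(x^{-k})''.$$
Hence $2RG=\frac12R''$. Finally, $R''=-4b/R^3$.
\end{proof}

Write $P=Y(1+eu)$. The coefficient of $e$ in \eqref{loop} reads
$$RMu\sim-\bY G=\tfrac12(RM-T)G.$$
Since $RG=O(x^{-3})$, equation \eqref{lin} gives
\begin{equation}\label{F1}
\theta F_1=\Res Yu=-\frac18\Res\frac{QR''}R=\frac b2\Res\frac Q{R^4}.
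\end{equation}

\subsection{The series $A_2$}
By \eqref{As} and \eqref{F1}, $\theta\log A_2=\Res6bQ/R^4$. Put
$$p=\sqrt{-t/a},$$
so that $b=a^2p^2$ and the roots of $R^2$ are $x=st\pm2ap$. Then $\theta\log A_2$ is the sum of the ordinary residues of $6bQ\,dx/R^4$ at these two roots. Indeed, this is the residue theorem when $Q$ is replaced by a power of $x$, and it extends termwise to any regular series.

Near the root $st+2ap$, pass to the double cover
$$w=ap\exp(\tau),\qquad\bw=ap\exp(-\tau),\qquad x=st+2ap\cosh\tau.$$
Here $R=2ap\sinh\tau$, $dx=R\,d\tau$ and $Q=R\coth\eta$, where
$$\eta=\frac12\log\frac Y{\bY}=\tau+\frac s2\log\frac{1+p\exp(\tau)}{1+p\exp(-\tau)}=\eta_1\tau+\eta_3\tau^3+\cdots,$$
$$\eta_1=\frac{1+rp}{1+p},\qquad\eta_3=\frac{sp(1-p)}{6(1+p)^3}.$$
The form becomes $\frac32\coth\eta\,d\tau/\sinh^2\tau$. The residue in $x$ is half of the residue at $\tau=0$, so it equals
$$\frac14\left(\eta_1-\frac1{\eta_1}-\frac{3\eta_3}{\eta_1^2}\right)=\frac{sp\,\big(3+3(2r+1)p+2r(r+1)p^2\big)}{8(1+p)(1+rp)^2}.$$
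Adding the same expression with $p$ replaced by $-p$, we obtain
\begin{align*}
\theta\log A_2&=\frac{r(r^2-1)\,p^4\,(r+2-r^2p^2)}{2(1-p^2)(1-r^2p^2)^2}=\frac{r(r^2-1)\,t^2\,(r+2c)}{2(a+t)\,c^2}\\
&=\frac{at}c\cdot\frac{r(r+1)}2\left(\frac{r-1}a+\frac{2-r}{a+t}-\frac1c\right).
\end{align*}
Since $\theta=\frac{at}c\frac\partial{\partial t}$ and $A_2(0)=1$, integration gives
$$A_2=a^{\frac{r^2-1}2}(a+t)^{-\frac{r^2}2+r}c^{-\frac12}.$$
This completes the proof of Theorem \ref{t1}.\qed

\section{Arbitrary surfaces}\label{arb}

\subsection{The series $A_3$ and $A_4$ in every rank}
Using $w\bw=b$, expand the symmetric series $m=\log M$ as
$$m=\mu_0+\mu(w)+\mu(\bw),\qquad\mu(w)=\sum_{j\ge1}\mu_jw^j,\qquad\mu_j\in\mathbb Q[[t]].$$

\begin{proposition}\label{p2}
For every $s\in\mathbb Z$,
$$A_3^2=\Big(1+\frac ta\Big)A_0\exp\big(2\mu(t)\big),\qquad A_4^2=\exp\sum_{j\ge1}\big(2\mu_{2j}-j\mu_j^2\big)b^j.$$
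\end{proposition}

\begin{proof}
Set $e=0$ and write $P=Y\exp(Ku_1+K^2u_2)$, with $u_1,u_2=O(x^{-2})$. The coefficients of $K$ and $K^2$ in \eqref{loop} are
$$RMu_1+Y'\sim0,\qquad RMu_2+\tfrac12Tu_1^2+\big(Yu_1+\tfrac12Y'\big)'\sim0.$$
Substituting $2Y=T+RM$, and using the first relation in the second, we get
\begin{equation}\label{u12}
2RMu_1\sim-(RM)',\qquad2RMu_2\sim-Tu_1^2-(Tu_1)'.
\end{equation}
Put
$$\rho=\frac{R'}R=\frac{x-st}{R^2},\qquad\omega=\frac{w'}w+\big(\mu(w)-\mu(\bw)\big)'.$$
As $w'=w/R$ and $\bw'=-\bw/R$, the series $R\omega$ is symmetric, hence regular. It follows that
\begin{equation}\label{u1}
2u_1=\omega-\rho-m'=-\big(\log(1-\bw/w)+2\mu(\bw)\big)'.
\end{equation}
Indeed, this expression is $O(x^{-2})$ and solves the first equation of \eqref{u12}, and such a solution is unique by \eqref{lin}.

\vskip.1in
\noindent\emph{The series $A_3$.} Let $\Psi(x)=D_{(x-\xi)^{-1}}F_2=O(x^{-1})$, so that $\log A_3=\Psi(-1)$. Since $g=(x-\xi)^{-2}+K(x-\xi)^{-3}+\cdots$, the coefficient of $K$ in $\log(P/x)=D_gF$ is
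$$u_1=-\Psi'-\tfrac12\big(\log(Y/x)\big)'.$$
By \eqref{u1},
$$2\Psi=\log(1-\bw/w)+2\mu(\bw)-\log(Y/x).$$
Setting $x=-1$, $w=-a$, $\bw=t$ gives the first formula.

\vskip.1in
\noindent\emph{The series $A_4$.} By \eqref{lin}, \eqref{u12} and integration by parts,
$$\theta F_3=\Res Yu_2=-\tfrac12\Res Q(u_1^2+u_1m')=-\tfrac18\Res Q(\omega-\rho)^2.$$
The last step uses \eqref{u1} and the regularity of $Q(m')^2$. With \eqref{As} and \eqref{F1}, this gives
\begin{equation}\label{A4}
8\,\theta\log A_4=\Res Q\,\Omega,\qquad\Omega=\frac{R''}R-(\omega-\rho)^2.
\end{equation}

To integrate \eqref{A4}, we use the derivation
$$\vartheta=\theta+J\frac\partial{\partial x},\qquad J=s\,\theta t+\kappa(x-st),\qquad\kappa=\frac{\theta b}{2b},$$
which satisfies $\vartheta w=\kappa w$ and $\vartheta\bw=\kappa\bw$. By \eqref{Yeq}, $Y$ depends on $z$ and $f$ only through $zf$, so $\theta Y=D_1Y$. Lemma \ref{var} and $Y\bY=-zf$ then give
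$$2\theta\log Y=1-R',\quad2\theta\log\bY=1+R'\implies2\theta\log(RM)=1-Q\rho.$$
Comparing with $\vartheta\log(RM)=\kappa+\vartheta m$, we find
\begin{equation}\label{key}
(Q-2J)\rho-2Jm'=1-2\kappa-2\vartheta m.
\end{equation}
In particular, $(Q-2J)\rho$ is regular. Since $x-st$ and $R^2$ are coprime in $\mathbb Q[[x,t]]$, the series $(Q-2J)/R^2$ is regular as well.

Now write $\Omega$ in two ways:
$$\Omega=2\rho(\omega-\rho)+\frac{1-(R\omega)^2}{R^2}=-2m'(\omega-\rho)+(m')^2+\Big(\frac{R''}R-4u_1^2\Big).$$
Multiply the first expression by $Q-2J$, the second by $2J$, and add. The last bracket is $O(x^{-4})$ and $J$ is linear in $x$, so only the terms containing $\omega-\rho$ have a residue. By \eqref{key}, and then \eqref{u1},
$$\Res Q\,\Omega=2\Res(\omega-\rho)(1-2\kappa-2\vartheta m)=-8\Res u_1\,\vartheta m.$$
The two factors have the expansions
$$-2u_1=\sum_{j\ge1}\Big(2\mu_j\bw^j-\frac{\bw^{2j}}{jb^j}\Big)',\qquad
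\vartheta m=\theta\mu_0+\sum_{j\ge1}\nu_j(w^j+\bw^j),$$
where $\nu_j=\theta\mu_j+j\kappa\mu_j$. The residue of $(w^j+\bw^j)(\bw^k)'$ is $-kb^k$ if $j=k$. For $j\neq k$ this series is a derivative, and the residue is zero. Therefore
$$2\,\theta\log A_4=\sum_{j\ge1}\big(2\nu_{2j}-2j\mu_j\nu_j\big)b^j=\theta\sum_{j\ge1}\big(2\mu_{2j}-j\mu_j^2\big)b^j,$$
which proves the second formula.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Let $s=2$, and recall that $p^2=b/a^2=-t/a$. Then
$$M=\frac{\big(1+(w+\bw)/a\big)^2-p^2}{(1+w/a)^2(1+\bw/a)^2}.$$
Define $\beta_\pm\in1+p\,\mathbb Q[[p]]$ by
\begin{equation}\label{beta}
\beta_\pm^{-1}+p^2\beta_\pm=1\pm p.
\end{equation}
The numerator of $M$ is $\prod_\pm\beta_\pm^{-1}(1+\beta_\pm w/a)(1+\beta_\pm\bw/a)$, so
$$\exp\mu(w)=\frac{(1+\beta_+w/a)(1+\beta_-w/a)}{(1+w/a)^2}.$$
Put $\beta=\beta_+\beta_-$. Summing the logarithmic series in Proposition \ref{p2}, we obtain
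$$A_3^2=\frac{\prod_\pm(1-p^2\beta_\pm)^2}{a(1-p^2)},\qquad
A_4=(1-p^2)(1-p^2\beta)\prod_\pm\frac{1-p^2\beta_\pm^2}{(1-p^2\beta_\pm)^2}.$$
Equation \eqref{beta} implies
$$\beta_\pm(1-p^2\beta_\pm)^2=1\mp p,\qquad(1-p^2\beta_\pm^2)^2=\beta_\pm^2(1\mp p)(1\pm3p).$$
Hence
\begin{equation}\label{rk2}
A_3^2=\frac1{a\beta},\qquad A_4=\beta^2(1-p^2\beta)\sqrt{(1-p^2)(1-9p^2)}.
\end{equation}

It remains to change variables. Let $y=-p^2\beta$ and $q=(1+y)^2/y$. The values $\sigma_1,\sigma_2,\sigma_3$ of the function $\gamma+\gamma^{-1}$ at any two arguments and at their product satisfy
$$\sigma_1^2+\sigma_2^2+\sigma_3^2-\sigma_1\sigma_2\sigma_3=4.$$
For the arguments $p\beta_\pm$, these values are $p^{-1}+1$, $p^{-1}-1$ and $2-q$. The identity becomes
\begin{equation}\label{q}
q-5+\frac4q=\frac at.
\end{equation}
The left side equals $(1-y)(1-y^3)/(y(1+y)^2)$. Thus $y=\mathsf y$ and $\beta=a\mathsf y/t$. From \eqref{q} and its derivative in $t$, we also get
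$$\sqrt{(1-p^2)(1-9p^2)}=\frac ta\Big(q-\frac4q\Big)=\frac{\mathsf y(1+\mathsf y)}{at\,(1-\mathsf y)}\left(\frac{d\mathsf y}{dt}\right)^{-1}.$$
Substituting in \eqref{rk2} gives both formulas of Theorem \ref{t2}.\qed

\begin{remark}
For $s=1$, we have $\exp\mu(w)=(1+\beta w/a)/(1+w/a)$, where now $\beta^{-1}+p^2\beta=1$. Proposition \ref{p2} gives
$$A_3=a^{-\frac12}\beta^{-1},\qquad A_4=\beta^2\sqrt{1-4p^2}.$$
Together with Theorem \ref{t1}, this is Lehn's formula as stated in \cite[Section 1.3]{MOP3}.
\end{remark}

\end{document}
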